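\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Szeg\H o's extremal problem in several variables]{Almost everywhere asymptotics for Szeg\H o's extremal problem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the density of a measure on the torus $\T^n$ can be recovered from Szeg\H o's extremal problem. For the problem without degree constraint, the associated multi-parameter maximal function is of weak type $(1,1)$ if and only if $n\le3$. In these dimensions the density is recovered almost everywhere under unrestricted nontangential approach, with an arbitrary singular part and only a mild condition on its small values. For $n=4$ the sharp class of densities is $L\log L$. For the problem of finite degree, we extend the M\'at\'e--Nevai--Totik theorem to every dimension, and we find the sharp integrability condition when the degrees grow independently.
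\end{abstract}

\maketitle

\section{Introduction}

Let $m$ be the normalized Haar measure on $\T^n$, and let $\mu=w\,dm+\mu_s$ be a finite positive Borel measure with singular part $\mu_s$. For $z\in\D^n$, \emph{Szeg\H o's extremal function}, normalized so that $\sigma_m=1$, is
$$
\sigma_\mu(z):=\frac1{\pi(z)}\inf\Big\{\int|Q|^2\,d\mu:\ Q(z)=1\Big\},\qquad \pi(z):=\prod_{j=1}^n(1-|z_j|^2),
$$
where $Q$ runs over all analytic polynomials. For $N=(N_1,\dots,N_n)$ and $\zeta\in\T^n$, the normalized \emph{Christoffel function} is
$$
\Lambda_N(\mu,\zeta):=N_1\cdots N_n\,\inf\Big\{\int|Q|^2\,d\mu:\ Q(\zeta)=1,\ \deg_jQ<N_j\Big\}.
$$
A basic question is whether these quantities tend to $w(\zeta)$ almost everywhere as $z\to\zeta$ or $N\to\infty$.

In one variable the first question is answered by the formula of Szeg\H o and Verblunsky (see \cite{Si}) together with Fatou's theorem. We write $P[\,\cdot\,]$ for the Poisson integral.

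\begin{thmA}
Let $n=1$. Then $\sigma_\mu=\exp P[\log w]$. If $\log w\in L^1$, then $\sigma_\mu$ has the nontangential limit $w$ almost everywhere.
\end{thmA}

The second question goes back to Szeg\H o. Under his integrability condition it was settled by M\'at\'e, Nevai and Totik.

\begin{thmB}[\cite{MNT}]
Let $n=1$ and $\log w\in L^1$. Then $\Lambda_N(\mu,\zeta)\to w(\zeta)$ for almost every $\zeta$.
\end{thmB}

Totik \cite{To} extended this to general supports on the line. Much less is available in several variables. Helson and Lowdenslager \cite{HL} proved Szeg\H o's formula for half-spaces of frequencies, but it fails for the polydisc; see Nakazi \cite{Na}. The asymptotics of Kro\'o and Lubinsky \cite{KL} for multivariate Christoffel functions assume that the density is continuous.

There is also a difficulty of multi-parameter type. For $\alpha>1$ put
$$
\Gamma_\alpha(\zeta):=\{z\in\D^n:\ |z_j-\zeta_j|<\alpha(1-|z_j|)\text{ for all }j\}.
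$$
We say that $z\to\zeta$ \emph{unrestrictedly} if $z\to\zeta$ inside some $\Gamma_\alpha(\zeta)$. No relation among the numbers $1-|z_j|$ is imposed. The linear theory is due to Jessen, Marcinkiewicz and Zygmund.

\begin{thmC}[\cite{JMZ}, {\cite[Chapter XVII]{Zy}}]
If $f\in L(\log L)^{n-1}(\T^n)$, then for almost every $\zeta$ we have $P[f](z)\to f(\zeta)$ as $z\to\zeta$ unrestrictedly.
\end{thmC}

Saks \cite{Sa} showed that this Orlicz class cannot be enlarged. Since $\sigma_\mu\le P[\mu]$, Theorem C controls $\sigma_\mu$ from above when $\mu_s=0$ and $w\in L(\log L)^{n-1}$. Our first result says that, up to dimension three, no such hypothesis is needed. For a function $g\ge0$ on $\D^n$ let $g^*(\zeta):=\sup_{\Gamma_\alpha(\zeta)}g$.

\begin{theorem}\label{t1}
Let $n\le3$ and let $\mu$ be any finite positive measure on $\T^n$. Then
\begin{equation}\label{weak}
m\{\sigma_\mu^*>t\}\le C_\alpha\,\mu(\T^n)/t,\qquad t>0.
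\end{equation}
For almost every $\zeta$,
\begin{equation}\label{upper}
\limsup\sigma_\mu(z)\le w(\zeta)\qquad\text{as $z\to\zeta$ unrestrictedly}.
\end{equation}
If $\log w\in L(\log L)^{n-1}$, then for almost every $\zeta$,
\begin{equation}\label{limit}
\lim\sigma_\mu(z)=w(\zeta)\qquad\text{as $z\to\zeta$ unrestrictedly}.
\end{equation}
\end{theorem}

Since $\log^+w\in L^2$, the condition on $\log w$ concerns only the small values of $w$. It holds, for instance, if $w^{-\delta}\in L^1$ for some $\delta>0$. In higher dimensions two logarithms are still saved.

\begin{theorem}\label{t2}
Let $n\ge4$, $\mu_s=0$ and $w\in L(\log L)^{n-3}$. Then \eqref{upper} holds almost everywhere. If also $\log w\in L(\log L)^{n-1}$, then so does \eqref{limit}.
\end{theorem}

For finite degree we obtain the following extension of Theorem B.

\begin{theorem}\label{t3}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] If $\log w\in L^1$, then for almost every $\zeta$ we have $\Lambda_N(\mu,\zeta)\to w(\zeta)$ as $\min_jN_j\to\infty$ with bounded ratios $N_j/N_l$.
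\item[(ii)] If $\mu_s=0$ and $w,\log w\in L(\log L)^{n-1}$, the same holds with no condition on the ratios.
\end{enumerate}
\end{theorem}

The last theorem concerns sharpness.

\begin{theorem}\label{t4}
Let $\Psi:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing.
\begin{enumerate}
\item[(i)] Let $n\ge4$, $k=\lfloor n/2\rfloor$ and $\Psi(t)=o(\log^{k-1}t)$ as $t\to\infty$. There is $w\ge1$ with $w\Psi(w)\in L^1$ such that
$$\limsup_{r_1,\dots,r_n\to1}\sigma_w(r_1\zeta_1,\dots,r_n\zeta_n)=\infty\quad\text{for almost every }\zeta.$$
\item[(ii)] Let $n\ge2$ and $\Psi(t)=o(\log^{n-1}t)$. There is $w\ge1$ with $w\Psi(w)\in L^1$ such that
$$\limsup_{\min N_j\to\infty}\Lambda_N(w,\zeta)=\infty\quad\text{for almost every }\zeta.$$
\end{enumerate}
\end{theorem}

Thus \eqref{weak} holds exactly for $n\le3$. The class of $w$ is optimal in Theorem \ref{t2} when $n=4$, and in Theorem \ref{t3}(ii) for every $n\ge2$.

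We have not found these statements in the literature, nor the unrestricted question posed explicitly. Two points are not settled here. For $n\ge5$ we only place the critical power of the logarithm for $\sigma_\mu$ between $\lfloor n/2\rfloor-1$ and $n-3$. We also do not know whether $\log w\in L^1$ suffices for \eqref{limit}.

The heart of the paper is the case $n=3$ of \eqref{weak}. Given many points where $\sigma_\mu$ is large, we construct test functions whose weighted squares have a bounded sum. They are damped by outer functions, as in Jones's interpolation formula \cite{Jo}; see \cite{BCL} for its use in the polydisc. Outer functions in a single variable are also the main tool of Bourgain \cite{Bo} and Kislyakov--Xu \cite{KX} on the bidisc. We use all three variables at once. Of any two boxes in $\T^3$, one is at least as long as the other in two directions. It therefore meets the other in a slab, which an outer function of the remaining variable can suppress. This majority relation is not transitive, but transitivity is not needed. A quadratic minimization takes the place of the covering lemma of C\'ordoba and Fefferman \cite{CF}.

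Section \ref{s2} collects the maximal inequalities and elementary lemmas that we use. Section \ref{s3} reduces Theorem \ref{t1} to Proposition \ref{main}, which is proved in Section \ref{s4}. Theorems \ref{t2} and \ref{t3} are proved in Section \ref{s5}, and Theorem \ref{t4} in Section \ref{s6}.

\medskip
\noindent{\bf Notation.} We write $A(\D^n)$ for the polydisc algebra and $\|\mu\|=\mu(\T^n)$. A weight $w$ is identified with $w\,dm$. For $a\in\D$ and $\eta\in\T$ let
$$
P_a(\eta):=\frac{1-|a|^2}{|1-\bar a\eta|^2},\qquad \kappa_a:=\frac{1-|a|}{1+|a|},\qquad u_a:=\kappa_aP_a,
$$
so that $0<u_a\le1$. For $z\in\D^n$, the symbols $P_z,\kappa_z,u_z$ denote the products over the coordinates.

\section{Preliminaries: Maximal inequalities}\label{s2}

Iterating the one-dimensional maximal theorem gives, for $f\ge0$ on $\T^d$,
\begin{equation}\label{max}
\|P[f]^*\|_2\le C\|f\|_2,\qquad \|P[f]^*\|_1\le C\|f\|_{L(\log L)^d};
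\end{equation}
see \cite[Chapter XVII]{Zy}. We also use the radial Fatou theorem \cite[Theorem 2.3.1]{Ru}: if $\nu$ is a finite measure on $\T^n$ whose absolutely continuous part has density $f$, then $P[\nu](r\zeta)\to f(\zeta)$ almost everywhere as the scalar $r$ tends to $1$.

\begin{lemma}\label{basic}
For $z\in\D^n$,
\begin{equation}\label{conf}
\sigma_\mu(z)=\inf\Big\{\int|F|^2P_z\,d\mu:\ F\in A(\D^n),\ F(z)=1\Big\}\ \ge\ \exp P[\log w](z).
\end{equation}
\end{lemma}

\begin{proof}
By density, the infimum defining $\sigma_\mu$ may be taken over $A(\D^n)$. The function $k_z(\eta)=\prod_j(1-|z_j|^2)/(1-\bar z_j\eta_j)$ is invertible in $A(\D^n)$. It satisfies $k_z(z)=1$, and $|k_z|^2=\pi(z)P_z$ on $\T^n$. Writing $Q=k_zF$ gives the identity. The inequality follows from Jensen's inequality and $P[\log|F|](z)\ge\log|F(z)|=0$.
\end{proof}

\begin{lemma}\label{kernel}
If $a,b\in\D$ and $|b|\le|a|$, then $u_au_b\le4P[u_b](a)$ on $\T$.
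\end{lemma}

\begin{proof}
We have
$$
P[u_b](a)=\kappa_b\frac{1-|ab|^2}{|1-\bar ab|^2}\ge\frac{(1-|b|)^2}{|1-\bar ab|^2}.
$$
For $\eta\in\T$ we have $|1-\bar ab|\le|1-\bar b\eta|+|1-\bar a\eta|$. Since $1-|a|\le1-|b|$, this gives
$$
\frac{|1-\bar ab|}{1-|b|}\le u_b(\eta)^{-1/2}+u_a(\eta)^{-1/2}\le2\big(u_a(\eta)u_b(\eta)\big)^{-1/2}.\qedhere
$$
\end{proof}

\begin{lemma}\label{equil}
Let $Z\subset\D^n$ be finite. There are $c_z\ge0$, $z\in Z$, such that $U:=\sum_zc_zu_z$ satisfies $P[U](z)=1$ whenever $c_z>0$, and
$$
m\{\zeta:\ \Gamma_\alpha(\zeta)\cap Z\ne\emptyset\}\le C_\alpha\sum_{z\in Z}c_z\kappa_z.
$$
\end{lemma}

\begin{proof}
Minimize $\int U^2\,dm-2\sum_zc_z\kappa_z$ over $c_z\ge0$. A minimizer exists because $\int U^2\,dm\ge(\sum_zc_z\kappa_z)^2$. The derivative in $c_z$ equals $2\kappa_z(P[U](z)-1)$. Hence $P[U]\ge1$ on $Z$, with equality where $c_z>0$. In particular,
$$
\int U^2\,dm=\sum_zc_z\kappa_zP[U](z)=\sum_zc_z\kappa_z.
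$$
The set in the statement is contained in $\{P[U]^*\ge1\}$, so \eqref{max} completes the proof.
\end{proof}

\begin{lemma}\label{tour}
Let $\preceq$ be a relation on a finite set such that $y\preceq z$ or $z\preceq y$ for all $y,z$. Let $x_z\ge0$ and $X_z:=\sum_{y\preceq z}x_y$. Then $\sum_zx_z(1+X_z)^{-2}\le2$.
\end{lemma}

\begin{proof}
Put $s(T):=\sum_{X_z\le T}x_z$. Expanding the square gives
$$
s(T)^2\le2\sum_{X_z\le T}x_zX_z\le2Ts(T),
$$
so $s(T)\le2T$. The sum in question equals $\int_0^\infty2(1+T)^{-3}s(T)\,dT\le2$.
\end{proof}

\section{The main reduction}\label{s3}

The map $\mu\mapsto\sigma_\mu$ is superadditive, so a maximal inequality for it does not by itself give convergence. We work with a variant that is essentially subadditive. For $\e>0$ let
$$
\beta_\mu^\e(z):=\inf\Big\{\int|F|^2P_z\,d\mu:\ F\in A(\D^n),\ \|F\|_\infty\le1,\ |F(z)|\ge e^{-\e}\Big\}.
$$
This quantity is increasing in $\mu$. Multiplying test functions, and using \eqref{conf}, we see that for positive measures $\nu,\rho$,
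\begin{equation}\label{sub}
\beta_{\nu+\rho}^{\e+\e'}\le\beta_\nu^\e+\beta_\rho^{\e'},\qquad
\sigma_{\nu+\rho}\le e^{2\e}\big(P[\nu]+\beta_\rho^\e\big).
\end{equation}

\begin{proposition}\label{main}
Let $n\le3$ and $\e>0$. For every finite positive measure $\mu$ and every $t>0$,
$$
m\{(\beta_\mu^\e)^*>t\}\le C_{\alpha,\e}\|\mu\|/t.
$$
\end{proposition}

Assuming this for the moment, we first dispose of singular measures.

\begin{lemma}\label{sing}
Let $n\le3$, $\e>0$, and let $\nu$ be a finite positive measure on a compact set $E$ with $m(E)=0$. Then for almost every $\zeta$ we have $\beta_\nu^\e(z)\to0$ as $z\to\zeta$ unrestrictedly.
\end{lemma}

\begin{proof}
Fix $\zeta\notin E$. For some $d>0$ we can write $\nu=\sum_j\nu_j$ with $\nu_j\ge0$ carried by $\{|\eta_j-\zeta_j|\ge d\}$. If $|z_j-\zeta_j|\le d/2$, then $P_{z_j}\le8d^{-2}(1-|z_j|)$ on this set.

Let $\nu^{(j)}$ and $z^{(j)}$ be the images of $\nu$ and $z$ under deletion of the $j$th coordinate. Using test functions that do not depend on that coordinate, and then \eqref{sub}, we get
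$$
\beta_\nu^\e(z)\le\sum_j\beta_{\nu_j}^{\e/n}(z)\le8d^{-2}\sum_j(1-|z_j|)\,\beta^{\e/n}_{\nu^{(j)}}(z^{(j)}).
$$
For $n=1$ the last factor is read as $\|\nu\|$. The measures $\nu^{(j)}$ do not depend on $\zeta$. By Proposition \ref{main} in dimension $n-1$, for almost every $\zeta$ the last factors are bounded on each $\Gamma_\alpha(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By \eqref{sub}, $\sigma_\mu\le e^2\beta_\mu^1$. This proves \eqref{weak}.

Next write $\mu=f_l\,dm+\nu_l+\rho_l$, where $f_l=\min(w,l)$, $\nu_l$ is the restriction of $\mu_s$ to a compact null set, $\rho_l\ge0$ and $\|\rho_l\|\to0$. By \eqref{sub},
$$
\sigma_\mu\le e^{4\e}\big(P[f_l]+\beta_{\nu_l}^\e+\beta_{\rho_l}^\e\big).
$$
Theorem C and Lemma \ref{sing} show that, for almost every $\zeta$ and all $l$,
$$
\limsup_{\Gamma_\alpha(\zeta)\ni z\to\zeta}\sigma_\mu(z)\le e^{4\e}\big(w(\zeta)+(\beta_{\rho_l}^\e)^*(\zeta)\big).
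$$
By Proposition \ref{main}, $\inf_l(\beta_{\rho_l}^\e)^*=0$ almost everywhere. Letting $\e\to0$ and $\alpha\to\infty$ along sequences gives \eqref{upper}. The matching lower bound in \eqref{limit} follows from \eqref{conf} and Theorem C applied to $\log w$.
\end{proof}

\section{Proof of Proposition \ref{main}}\label{s4}

The set $\{(\beta_\mu^\e)^*>t\}$ is the union of the open sets $\{\zeta:z\in\Gamma_\alpha(\zeta)\}$ over all $z$ with $\beta_\mu^\e(z)>t$. By inner regularity it suffices to consider a finite set $Z$ of such points. Let $c_z$ and $U$ be given by Lemma \ref{equil}. We must show that
\begin{equation}\label{goal}
t\sum_zc_z\kappa_z\le C_\e\|\mu\|.
\end{equation}
From now on we discard the points with $c_z=0$.

\subsection{The majority relation}
Write $y\preceq z$ if $|y_l|\le|z_l|$ for all indices $l$ with at most one exception. In that case fix an index $j(y,z)$ such that the inequality holds for all $l\ne j(y,z)$.

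If $y\preceq z$ fails, then $|z_l|<|y_l|$ for at least two indices, and hence $z\preceq y$. This is the only place where $n\le3$ is essential.

For $z\in Z$ define $U_z:=\sum_{y\preceq z}c_yu_y$. For each $j$ define the smooth nonnegative function of one variable
$$
V_{z,j}(\eta_j):=\sum_{y\preceq z,\ j(y,z)=j}c_y\,u_{y_j}(\eta_j)\prod_{l\ne j}P[u_{y_l}](z_l).
$$
Since $P[u_y](z)=\prod_lP[u_{y_l}](z_l)$, we have
\begin{equation}\label{cost}
\sum_jP[V_{z,j}](z_j)=P[U_z](z)\le P[U](z)=1.
\end{equation}
If $y\preceq z$ and $j=j(y,z)$, then $u_{z_j}\le1$ and Lemma \ref{kernel} give
$$
u_z(\eta)u_y(\eta)\le16\,u_{y_j}(\eta_j)\prod_{l\ne j}P[u_{y_l}](z_l).
$$
Summing over $y$ with the weights $c_y$, we obtain
\begin{equation}\label{dom}
u_z(\eta)U_z(\eta)\le16\sum_jV_{z,j}(\eta_j),\qquad\eta\in\T^n.
\end{equation}

\subsection{The test functions}
Uniformly in $a\in\D$,
$$
P[u_a^{-1/4}](a)\le2(1-|a|)^{1/2}\int_\T|1-\bar a\eta|^{-3/2}\,dm(\eta)\le C.
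$$
Since $\log^+x\le4x^{1/4}$, we can therefore choose $K=K(\e)\ge1$ such that
\begin{equation}\label{K}
P\Big[\log^+\frac1{Ku_a}\Big](a)\le\frac\e6\qquad\text{for all }a\in\D.
\end{equation}

Let $F_{z,j}$ be the outer function on $\D$ with boundary modulus
$$
|F_{z,j}|=\min(1,Ku_{z_j})\,\exp(-\e V_{z,j}/2).
$$
The logarithm of this modulus is Lipschitz, so $F_{z,j}\in A(\D)$. Put $F_z(\eta):=\prod_jF_{z,j}(\eta_j)$. Then $\|F_z\|_\infty\le1$, and \eqref{cost} and \eqref{K} give $|F_z(z)|\ge e^{-\e}$. Thus $F_z$ is admissible in the definition of $\beta_\mu^\e(z)$, and
\begin{equation}\label{test}
t\kappa_z\le\int u_z|F_z|^2\,d\mu.
\end{equation}

\subsection{The pointwise bound}
By \eqref{dom} and $u_z\le1$,
$$
(1+U_z)^2|F_z|^2\le K^6(1+U_z)^2u_z^2e^{-\e u_zU_z/16}\le K^6\sup_{x\ge0}(1+x)^2e^{-\e x/16}=:C_\e
$$
everywhere on $\T^n$. Fix $\eta\in\T^n$ and apply Lemma \ref{tour} with $x_z=c_zu_z(\eta)$, so that $X_z=U_z(\eta)$. This yields
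$$
\sum_zc_zu_z|F_z|^2\le C_\e\sum_z\frac{c_zu_z}{(1+U_z)^2}\le2C_\e\qquad\text{on }\T^n.
$$
Multiplying \eqref{test} by $c_z$ and summing proves \eqref{goal}. \qed

\section{Higher-dimensional and finite degree extensions}\label{s5}

\subsection{Proof of Theorem \ref{t2}}
Split the variables as $z=(z',z'')\in\D^3\times\D^{n-3}$. For $f\ge0$ put
$$
W(\eta',\zeta''):=\sup_{z''\in\Gamma_\alpha(\zeta'')}P[f(\eta',\cdot)](z'').
$$
By \eqref{max}, applied in the last $n-3$ variables, $\|W\|_1\le C\|f\|_{L(\log L)^{n-3}}$. Test functions that depend only on $z'$ show that
$$
\beta_f^\e(z',z'')\le\beta^\e_{W(\cdot,\zeta'')}(z')\qquad\text{for }z''\in\Gamma_\alpha(\zeta'').
$$
Apply Proposition \ref{main} for fixed $\zeta''$ and integrate. We obtain
$$
m\{(\beta_f^\e)^*>t\}\le C_{\alpha,\e}\,t^{-1}\|f\|_{L(\log L)^{n-3}}.
$$
The proof of Theorem \ref{t1} now applies with $\nu_l=0$ and $\rho_l=w-\min(w,l)$, since $\rho_l\to0$ in $L(\log L)^{n-3}$. \qed

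\subsection{Proof of Theorem \ref{t3}}
We prove a pointwise statement. The passage to entire functions follows the method of Lubinsky \cite{Lu} in one variable. Put $z^N:=((1-1/N_j)\zeta_j)_{j\le n}$.

\begin{proposition}\label{point}
Let $\log w\in L^1$ and $0<c<\infty$. Suppose that, along a sequence of $N$ with $\min N_j\to\infty$,
\begin{equation}\label{leb}
P\big[|\mu-cm|\big](z^N)\to0,\qquad P\big[|\log w-\log c|\big](z^N)\to0.
\end{equation}
Then $\Lambda_N(\mu,\zeta)\to c$ along this sequence.
\end{proposition}

This implies Theorem \ref{t3}. In case (ii), apply Theorem C to $|w-q|$ and $|\log w-\log q|$ for all rational $q>0$. It follows that \eqref{leb} holds with $c=w(\zeta)$ at almost every $\zeta$. In case (i), use the radial Fatou theorem in the same way, with $|\mu-qm|$ in place of $|w-q|$. Bounded ratios ensure that $P_{z^N}\le CP_{r\zeta}$ with $r=1-1/N_1$.

\begin{proof}[Proof of Proposition \ref{point}]
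We may assume $\zeta=(1,\dots,1)$. The kernel $P_{1-1/N_j}(e^{i\theta})$ is comparable to $N_j/(1+N_j^2\theta^2)$ for $|\theta|\le\pi$, so it dominates a constant multiple of the Fej\'er kernel. Testing with a product of normalized Dirichlet kernels bounds $\Lambda_N$ by a Fej\'er mean of $\mu$. By \eqref{leb}, $\limsup\Lambda_N\le c$.

For the lower bound, pass to a subsequence along which $\Lambda_N$ tends to its lower limit. Let $Q_N$ be the extremal polynomial, and define
$$
G_N(\xi):=Q_N(e^{i\xi_1/N_1},\dots,e^{i\xi_n/N_n}),\qquad\xi=x+iy\in\mathbb C^n.
$$
Suppose that $0<|y_j|\le N_j/2$ for all $j$. Put $z_j:=e^{(ix_j-|y_j|)/N_j}$ and $y_j^-:=\max(-y_j,0)$. We claim that
\begin{equation}\label{growth}
|G_N(\xi)|^2\le\Lambda_N\,e^{2\sum_jy_j^-}\prod_j|y_j|^{-1}\exp\big(-P[\log w](z)\big).
\end{equation}
If all $y_j>0$, this follows from the inequality in \eqref{conf} and from $N_j(1-|z_j|^2)\ge|y_j|$. In general, for each $j$ with $y_j<0$, replace $\eta_j$ by $1/\eta_j$ in $Q_N$ and in $w$, and multiply the polynomial by $\eta_j^{N_j}$. Then apply the same inequality, with $\bar z_j$ in place of $z_j$ for these $j$.

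Fix $R\ge1$. For $0<|y_j|\le R$ and large $N_j$,
$$
\int_{-R}^RP_{z_j}(e^{i\theta})\,dx_j\le C_R\,P_{1-1/N_j}(e^{i\theta}).
$$
Indeed, the left side is at most $2\pi N_j$ for all $\theta$, and at most $C_R/(N_j\theta^2)$ when $2R/N_j\le|\theta|\le\pi$. Together with \eqref{leb} and \eqref{growth}, this shows that $\log^+|G_N|$ is bounded in $L^1_{\rm loc}(\mathbb C^n)$. These functions are subharmonic, so they are locally uniformly bounded. A subsequence of $G_N$ therefore converges locally uniformly to an entire function $G$ with $G(0)=1$.

For fixed $\xi$ with all $y_j\ne0$ we have $P_z\le C_\xi P_{z^N}$, and so $P[\log w](z)\to\log c$. Hence \eqref{growth} gives
$$
|G(\xi)|^2\le e^{2\sum_jy_j^-}\prod_j|y_j|^{-1}.
$$
Averaging $\log|G|$ over polydiscs of radius $1$ yields $|G(\xi)|\le Ce^{\sum_jy_j^-}$ on $\mathbb C^n$.

By \eqref{leb}, $w(e^{ix_1/N_1},\dots,e^{ix_n/N_n})\to c$ in $L^1_{\rm loc}(\R^n)$. A change of variables then gives
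$$
\lim\Lambda_N\ge\frac c{(2\pi)^n}\int_{\R^n}|G|^2\,dx.
$$
In particular $G\in L^2(\R^n)$. By the Paley--Wiener theorem, $G(\xi)=\int_{[0,1]^n}\phi(s)e^{is\cdot\xi}\,ds$ with $\phi\in L^2$. Thus
$$
1=|G(0)|^2\le\|\phi\|_2^2=(2\pi)^{-n}\|G\|_2^2,
$$
and $\lim\Lambda_N\ge c$.
\end{proof}

\section{Counterexamples}\label{s6}

Both $\sigma_\mu$ and $\Lambda_N(\mu,\cdot)$ are increasing and positively homogeneous in $\mu$, and both commute with rotations. We can therefore use the following standard device of Saks, Calder\'on and Stein \cite{Sa,St}.

\begin{lemma}\label{saks}
For each integer $L\ge1$ let $h_L\ge0$ be bounded, and let $E_L\subset\T^n$ have positive measure. Suppose that
\begin{equation}\label{small}
\int h_L\Psi(h_L)\,dm\le2^{-L}m(E_L).
\end{equation}
Then there is $w\ge1$ with $w\Psi(w)\in L^1$ and the following property. For almost every $\zeta$ and all large $L$, there is a rotation $\gamma\in\T^n$ with $\zeta\in\gamma E_L$ and $w\ge\frac12(1+h_L(\gamma^{-1}\cdot))$.
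\end{lemma}

\begin{proof}
Take $\lceil L/m(E_L)\rceil$ independent random rotations of $E_L$. Their union has expected measure at least $1-e^{-L}$. Fix a choice for which the measure is at least this large.

Let $w$ be the supremum of $1$ and of all the corresponding rotations of all the $h_L$. Then
$$
\int w\Psi(w)\,dm\le\Psi(1)+\sum_L(L+1)2^{-L}<\infty.
$$
The Borel--Cantelli lemma gives the remaining assertion.
\end{proof}

\subsection{Proof of Theorem \ref{t4}(i)}
We place mass near a product of $k$ diagonals. Let $\psi_j(\zeta):=\arg(\zeta_{2j}\bar\zeta_{2j-1})\in(-\pi,\pi]$ for $j\le k$. These functions are independent and uniformly distributed. Fix $L\ge1$, let $T\ge L$ be large, and put
$$
\tau:=L^{-1/2},\qquad\theta:=\tau/T,\qquad g:=(\pi/\theta)^k\,\mathbf 1_{\{\max_j|\psi_j|\le\theta\}},\qquad h:=Lg/T.
$$
Let $E$ be the set of $\zeta$ for which there are $\delta_1,\dots,\delta_k\in[T^{-1},T^{-1/(2k)}]$ with
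$$
\delta_1\cdots\delta_k=1/T,\qquad|\psi_j(\zeta)|\le\tau\delta_j\quad(j\le k).
$$
Taking $\delta_j=|\psi_j|/\tau\in[T^{-1/k},T^{-1/(2k)}]$ for $j<k$, and integrating, we find
$$
m(E)\ge\Big(\frac\tau\pi\Big)^k\frac1T\Big(\frac{\log T}{2k}\Big)^{k-1}.
$$
For large $T$ we have $h\le T^k$, so $\int h\Psi(h)\,dm\le L\Psi(T^k)/T$. Hence \eqref{small} holds for $(h,E)$ once $T$ is large enough.

Fix $\zeta\in E$ and corresponding numbers $\delta_j$. Put $r_j:=(1-\delta_j)^{1/2}$, $z_{2j-1}:=r_j\zeta_{2j-1}$ and $z_{2j}:=r_j\zeta_{2j}$. If $n$ is odd, put $z_n:=r_1\zeta_n$. We claim that
\begin{equation}\label{large}
\sigma_{1+h}(z)\ge L/(16k^2).
\end{equation}

For $\omega\in[-\theta,\theta]^k$, let $z^\omega$ be obtained from $z$ by replacing each $z_{2j}$ with $e^{i\omega_j}z_{2j-1}$. Given a polynomial $Q$, define
$$
Q_\omega(\xi):=Q(\xi_1,e^{i\omega_1}\xi_1,\dots,\xi_k,e^{i\omega_k}\xi_k),
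$$
where the last variable is kept free if $n$ is odd. The point evaluation bound in $H^2$, applied to $Q_\omega$, gives
$$
\pi(z)|Q(z^\omega)|^2\le\delta_1\cdots\delta_k\|Q_\omega\|_2^2=T^{-1}\|Q_\omega\|_2^2.
$$
The average of $\|Q_\omega\|_2^2$ over $\omega$ equals $\int|Q|^2g\,dm$.

To compare $z$ with $z^\omega$, let $e_a$ be the unit reproducing kernel of $H^2(\D)$ at $a$. Then
$$
\|e_a-e_{e^{i\varphi}a}\|_2^2\le\varphi^2(1-|a|^2)\sum_{l\ge0}l^2|a|^{2l}\le\frac{2\varphi^2}{(1-|a|^2)^2}.
$$
We have $\pi(z)^{1/2}Q(z)=\langle Q,\otimes_je_{z_j}\rangle$ and $|\psi_j(\zeta)-\omega_j|\le2\tau\delta_j$. Therefore
$$
\pi(z)^{1/2}|Q(z)-Q(z^\omega)|\le2\sqrt2\,k\tau\|Q\|_2.
$$
Combining the two estimates and averaging in $\omega$, we obtain
$$
\pi(z)|Q(z)|^2\le\frac2T\int|Q|^2g\,dm+16k^2\tau^2\int|Q|^2\,dm\le\frac{16k^2}L\int|Q|^2(1+h)\,dm.
$$
This proves \eqref{large}. All the radii tend to $1$ as $L\to\infty$, so Lemma \ref{saks} completes the proof. \qed

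\subsection{Proof of Theorem \ref{t4}(ii)}
Fix $L\ge1$. We begin with a construction on the circle. For increasing powers of two $M_1<M_2<\cdots$ put
$$
B_s:=\{\eta\in\T:\ \operatorname{Im}\eta^{M_l}>0\text{ for all }l\le s\},\qquad v_s:=1+2^s\mathbf 1_{B_s}.
$$
Then $m(B_s)=2^{-s}$. We choose the $M_s$ and degrees $K_s\ge L$ inductively.

Once $M_s$ is chosen, Theorem B provides $K_s$ and a set $B_s'\subset B_s$ with
$$
m(B_s\setminus B_s')\le2^{-s-2},\qquad\Lambda_{K_s}(v_s,\cdot)\ge2^s\ \text{ on }B_s'.
$$
As $M_{s+1}\to\infty$ we have $v_{s+1}\to v_s$ weakly. By finite dimensionality, we can thus choose $M_{s+1}$ such that
$$
\int|Q|^2v_{s+1}\,dm\ge(1-2^{-s-1})\int|Q|^2v_s\,dm\qquad\text{whenever }\deg Q<\max_{l\le s}K_l.
$$
It follows that $\Lambda_{K_s}(v_S,\cdot)\ge2^{s-1}$ on $B_s'$ for every $S\ge s$. The sets $D_s:=B_s'\setminus B_{s+1}$ are disjoint, and $m(D_s)\ge2^{-s-2}$.

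For large $S$ define
$$
h(\eta):=L2^{-S}\prod_jv_S(\eta_j),\qquad E:=\bigcup_{s_1+\dots+s_n=S,\ s_j\ge1}D_{s_1}\times\dots\times D_{s_n}.
$$
The reproducing kernel of a tensor product is the product of the kernels. Hence the Christoffel function of a product weight is the product of the Christoffel functions. For $\zeta\in D_{s_1}\times\dots\times D_{s_n}\subset E$ and $N=(K_{s_1},\dots,K_{s_n})$, this gives
$$
\Lambda_N(h,\zeta)\ge2^{-n}L,\qquad\min_jN_j\ge L.
$$
For large $S$ we have $h\le2^{nS}$, and so
$$
\int h\Psi(h)\,dm\le L2^{n-S}\Psi(2^{nS}),\qquad m(E)\ge\binom{S-1}{n-1}4^{-n}2^{-S}.
$$
Since $\Psi(2^{nS})=o(S^{n-1})$, condition \eqref{small} holds for large $S$. Lemma \ref{saks} completes the proof. \qed

\end{document}
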